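\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\1}{\mathbf{1}}

\title{False discovery rate control by the Newman--Keuls procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newman--Keuls procedure is one of the oldest methods for comparing all pairs of normal means. It does not control the familywise error, but it has long been believed to control the false discovery rate. A proof has been available only for well-separated clusters of equal means. In this paper, we prove false discovery rate control in finite samples, with estimated variance, for any number of means in any configuration. The result holds at all levels up to 0.05 in every balanced one-way layout with at least three observations per treatment, and at all levels up to 0.1 with at least four. It follows from a general bound on the false discovery rate of a multiple range test that involves only the null distribution of the studentized range. The bound is obtained in the manner of the sequential rejection principle, by using monotonicity to reduce the procedure to a single critical case. Here, the critical case is random, and is constructed to be independent of the test statistic.
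\end{abstract}

\section{Introduction}

Multiple range tests compare $k$ means in stages. They first test the range of all means, and continue to shorter stretches of ordered means, with smaller critical values, for as long as significance is found. The best-known example is the procedure of Newman (1939) and Keuls (1952), which tests every stretch at the same level $\alpha$. It does not control the familywise error: if the means form many distant pairs, each pair is eventually tested at the full level.

In such a configuration, however, every false rejection comes with many correct ones. This suggests that the procedure controls the false discovery rate (FDR) of Benjamini and Hochberg (1995), and the textbook of Oehlert (2000) presents it as an FDR method. The closest earlier work is that of Shaffer (2007). She proved FDR control for an extension of the procedure when the clusters of equal means are well separated and the statistics of different clusters are independent. For clusters that overlap, she gave strong evidence from simulation. Overlap is the real difficulty, because the same means from other clusters then determine both the critical value and the number of correct rejections.

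This paper proves FDR control without any condition on the means. It holds for every $k$ if $\alpha\le0.05$ and the variance is estimated on $\nu\ge2k$ degrees of freedom, if $\alpha\le0.1$ and $\nu\ge3k$, or if $\alpha\le5/14$ and the variance is known. At the 5\% level, this answers the question for all balanced one-way layouts with three or more replicates and all randomized complete block designs with four or more blocks. We do not settle the conjecture for arbitrarily small $\nu$; Section~\ref{discussion} describes what remains.

Our starting point is the sequential rejection principle of Goeman and Solari (2010). It says that a procedure in which rejections can only facilitate further rejections needs to be checked in just one critical case, the one in which precisely the false hypotheses have been rejected. For the FDR this case is not enough, since it may never be reached, and the correct rejections that it promises may never be made. We therefore let the critical case depend on the data. The sample space of a cluster is divided into paths along which the procedure is monotone, and the critical case of a path is the place where errors begin. The paths are chosen so that this case is independent of the studentized range of the cluster. An exchange argument then converts the rejections made in the critical case into a bound on the FDR.

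Some of the ingredients have precedents. Weighing the critical value at the first error against the correct rejections made before it is the idea behind the step-down procedure of Benjamini and Liu (1999). Our paths rely on the monotonicity theorem of Efron (1965) and on a theorem of Cordero-Erausquin, Fradelizi and Maurey (2004). A related question, raised by Williams, Jones and Tukey (1999), is whether the Benjamini--Hochberg procedure controls the FDR for pairwise comparisons. Yekutieli (2008) gave a valid modification of that procedure and Liu, Leung and Shao (2017) an asymptotic answer. Neither result covers multiple range tests.

The paper is arranged as follows. Section~\ref{general} gives the general bound, together with the intuition behind it. Section~\ref{NK} applies it to the Newman--Keuls procedure, using an inequality for the tail of the studentized range. The construction of the paths and the proof of that inequality are in the appendices.

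\section{Multiple range tests}\label{general}

Let $X_1,\ldots,X_k$ be independent, with $X_i\sim N(\mu_i,\sigma^2)$. Let $S$ be independent of them, with $\nu S^2/\sigma^2\sim\chi^2_\nu$. The case $\nu=\infty$ means that $S=\sigma$. We take $\sigma=1$ and ignore ties, which have probability zero. For $B\subseteq\{1,\ldots,k\}$, the studentized range is
\[
T_B=\Bigl(\max_{i\in B}X_i-\min_{i\in B}X_i\Bigr)\Big/S .
\]
We write $G_p(q)$ for $\P(T_B>q)$ when $B$ consists of $p$ treatments with equal means. This probability increases with $p$.

A \emph{cluster} is a maximal set of two or more treatments with equal means. Let $R$ be the number of pairs declared different, and let $V_C$ be the number of these that lie within the cluster $C$. With the convention $0/0=0$,
\[
\mathrm{FDR}=\sum_C\E(V_C/R).
\]

\subsection{The procedure}

Choose critical values $0<q_2\le\cdots\le q_k$. The multiple range test rejects the pair $\{i,l\}$, declaring $\mu_i\ne\mu_l$, if
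\begin{equation}\label{procedure}
T_B>q_{|B|}\qquad\text{for every }B\supseteq\{i,l\}.
\end{equation}
Adding to $B$ an observation that lies between its extremes leaves $T_B$ unchanged and does not lower the critical value. It is therefore enough to check stretches of consecutive ordered means, which is the usual description of the test. For the same reason, rejections are preserved by \emph{widening}: if $\{i,l\}$ is rejected and $X_{l'}\le X_l<X_i\le X_{i'}$, then $\{i',l'\}$ is rejected. The Newman--Keuls procedure is the special case $G_p(q_p)=\alpha$ for all $p$.

The procedure is sequentially rejective, as a set is tested once all its supersets have been rejected, and it satisfies the monotonicity condition of Goeman and Solari (2010). For a single cluster $C$ of size $n$, their critical case is the one in which all larger sets have been rejected. It gives
\begin{equation}\label{within}
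\P(V_C>0)\le\P(T_C>q_n)=G_n(q_n).
\end{equation}
For the Newman--Keuls procedure this is $\alpha$ per cluster. To control the FDR, we must show that the clusters share one $\alpha$ among them.

\subsection{The general bound}

\begin{theorem}\label{bound}
For all critical values $0<q_2\le\cdots\le q_k$, all $\nu$, all means and every cluster $C$ of size $n$,
\[
\E(V_C/R)\le\max_{n\le p\le k}\ \frac{p-1}{k-1}\,G_n(q_p).
\]
\end{theorem}

The bound has a simple interpretation. Call the treatments outside $C$ \emph{outsiders}. An outsider can protect against errors in $C$ in two ways. If it lies among the observations of $C$, it raises the critical value. If it lies beyond them, it takes part in correct rejections and dilutes the errors. The term with index $p$ describes the case in which $p-n$ outsiders act in the first way and $k-p$ in the second. The term $p=n$ corresponds to well-separated clusters.

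Two things must be shown to turn this into a proof. First, an outsider that is declared different from just one member of $C$ must provide its full share of dilution, although $V_C$ may be of order $n^2$. This is false for individual samples, but Lemma~\ref{exchange} shows that it is true on average. Second, $p$ is random, and we must prevent it from adapting to $T_C$. This is the role of Lemma~\ref{paths}.

For an outsider $j$, let $K_j$ be the number of $l\in C$ for which $\{j,l\}$ is rejected. Let $I$ be the number of outsiders with $K_j=0$, and let $E$ be the event $\{V_C>0\}$.

\begin{lemma}\label{exchange}
$(k-1)\,\E(V_C/R)\le\E\{\1_E\,(n-1+I)\}$.
\end{lemma}

\begin{proof}
We first show that, for each outsider $j$,
\begin{equation}\label{one outsider}
\E(V_C/R)\le(n-1)\,\E(\1_EK_j/R)+\P(E,\ K_j=0).
\end{equation}
Changing all signs if necessary, we may assume that $\mu_j$ exceeds the mean of the cluster. For $i\in C\cup\{j\}$, let $U_i$ be the number of $l\in C$ with $X_l<X_i$ for which $\{i,l\}$ is rejected. Then $V_C=\sum_{i\in C}U_i$. For $i\in C$, let $U_j^i$ be the count $U_j$ with $l=i$ left out, so that $\sum_{i\in C}U_j^i=(n-1)U_j$. Let $A_i$ be the event that some pair within $C\setminus\{i\}$ is rejected or that $\min(U_i,U_j^i)\ge1$. Note that $A_i\subseteq E$.

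Exchanging the values of $X_i$ and $X_j$ exchanges $U_i$ and $U_j^i$, and leaves $R$ and $\1_{A_i}$ unchanged. By widening, the larger of the two values has a count at least as large as the smaller. Condition on $S$, on the other observations and on the unordered pair $\{X_i,X_j\}$. Since $\mu_j>\mu_i$, the larger value belongs to $j$ with probability at least $1/2$. Hence $\E(\1_{A_i}U_i/R)\le\E(\1_{A_i}U_j^i/R)$, and summing over $i$ gives
\begin{equation}\label{swapped}
\E\Bigl(\sum_{i\in C}\1_{A_i}U_i/R\Bigr)\le(n-1)\,\E(\1_EU_j/R).
\end{equation}

It remains to bound $Z=\sum_{i\in C}(1-\1_{A_i})U_i$. Suppose that $Z>0$, and take $i\in C$ for which $U_i\ge1$ and $A_i$ fails. Every rejected pair in $C$ then contains $i$. In none of them is $i$ the lower member, since widening would otherwise give a rejected pair within $C\setminus\{i\}$. Therefore $Z=U_i=V_C\le n-1$. Moreover, $U_j^i=0$, so widening excludes $X_j>X_i$, and thus $U_j=0$. It follows that, in all cases,
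\[
Z\le(n-1)\,\1_E\,(K_j-U_j)+V_C\,\1\{K_j=0\}.
\]
Dividing by $R$, taking expectations and adding (\ref{swapped}) proves (\ref{one outsider}).

Now sum (\ref{one outsider}) over the $k-n$ outsiders and add $(n-1)\E(V_C/R)$ to both sides. The lemma follows because $V_C+\sum_jK_j\le R$.
\end{proof}

\subsection{The critical case}

Let $m$ and $M$ be the smallest and largest observation in $C$, and write $T=T_C=(M-m)/S$. The next lemma says that $T$ can be varied, with everything else held fixed, in such a way that the cluster only spreads out and the variance estimate only shrinks. Its proof is in Appendix~\ref{app paths}.

\begin{lemma}\label{paths}
There is a function $\xi$ of $(m,M,S)$, independent of $T$, such that
\[
(m,M,S)=\bigl(m_\xi(T),M_\xi(T),S_\xi(T)\bigr),
\]
where, for every value of $\xi$, the function $M_\xi$ is nondecreasing and the functions $m_\xi$ and $S_\xi$ are nonincreasing on $(0,\infty)$.
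\end{lemma}

\begin{proof}[Proof of Theorem~\ref{bound}]
Condition on $\xi$ and on the observations $x_j$ of the outsiders, and drop the subscript $\xi$. The conditional distribution of $T$ still has tail $G_n$. Say that $\tau>0$ \emph{passes} if, for every set $J$ of outsiders, including the empty set,
\begin{equation}\label{pass}
\operatorname{range}\bigl(\{m(\tau),M(\tau)\}\cup\{x_j:j\in J\}\bigr)>S(\tau)\,q_{n+|J|}.
\end{equation}
If $E$ occurs, then $T$ passes, by (\ref{procedure}) with $B=C\cup J$. We may therefore assume that some $\tau$ passes.

Let $O(\tau)$ be the set of outsiders that lie outside $[m(\tau),M(\tau)]$. These finite sets decrease with $\tau$. Hence there is a passing $\tau_0$ such that $O(\tau)\subseteq O(\tau_0)$ for every passing $\tau$. This is the critical case. Put $p=k-|O(\tau_0)|$, which is fixed by the conditioning. We claim that
\begin{equation}\label{critical}
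T>q_p\quad\text{and}\quad I\le p-n\qquad\text{on }E.
\end{equation}

For the first inequality, apply (\ref{pass}) at $\tau=T$, with $J$ the set of outsiders not in $O(T)$. The range is then $M-m$, so $T>q_{k-|O(T)|}\ge q_p$.

For the second, we show that $K_j\ge1$ for every $j\in O(\tau_0)$. Suppose that $x_j>M(\tau_0)$; the case $x_j<m(\tau_0)$ is symmetric. Let $l$ be the member of $C$ with $X_l=m(T)$, and let $\tau_1=\min(T,\tau_0)$, which passes. Take any $B\supseteq\{j,l\}$ and put $J=B\setminus C$. Because $x_j>M(\tau_1)$ and $X_l\le m(\tau_1)$, the range of the observations in $B$ is at least the left-hand side of (\ref{pass}) at $\tau_1$. It therefore exceeds $S(\tau_1)q_{n+|J|}\ge S(T)q_{|B|}$. Thus $\{j,l\}$ is rejected, which proves (\ref{critical}).

By (\ref{critical}), the conditional expectation of $\1_E(n-1+I)$ is at most $(p-1)G_n(q_p)$. Bounding this by its maximum over $p$ and applying Lemma~\ref{exchange} completes the proof.
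\end{proof}

\section{The Newman--Keuls procedure}\label{NK}

From now on, $G_p(q_p)=\alpha$ for all $p$. Theorem~\ref{bound} gives each cluster a share of $\alpha$ proportional to its size as soon as
\begin{equation}\label{tail}
G_n(q_p)\le\frac np\,\alpha\qquad\text{for all }2\le n\le p\le k.
\end{equation}
This condition does not involve the means. It says that, beyond the critical value, the tail probability of the studentized range grows at least in proportion to the number of treatments. For a known variance and far in the tail the growth is nearly quadratic, since each pair contributes. Estimation of the variance slows it down, so that some condition on $\nu$ is needed. The following theorem is proved in Appendix~\ref{app tail}.

\begin{theorem}\label{range}
Let $k\ge4$. Condition (\ref{tail}) holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha\le0.05$ and $\nu\ge\min\{2k,\,15(\log k)^2\}$;
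\item[(ii)] $\alpha\le0.1$ and $\nu\ge3k$;
\item[(iii)] $\alpha\le5/14$ and $\nu=\infty$.
\end{enumerate}
\end{theorem}

Together, the two theorems give our main result.

\begin{corollary}\label{main}
Let $k\ge2$ and let $\alpha$ and $\nu$ satisfy (i), (ii) or (iii). Then the Newman--Keuls procedure has $\mathrm{FDR}\le\alpha$ for all $\mu_1,\ldots,\mu_k$. If $k\ge4$, then $\mathrm{FDR}\le\alpha k_0/k$, where $k_0$ is the number of treatments that belong to a cluster.
\end{corollary}

\begin{proof}
If $k\le3$, there is at most one cluster, and (\ref{within}) suffices. If $k\ge4$, Theorem~\ref{bound} and (\ref{tail}) give, for a cluster of size $n$,
\[
\E(V_C/R)\le\frac{n\alpha}{k-1}\max_{n\le p\le k}\frac{p-1}{p}=\frac nk\,\alpha .
\]
Now sum over the clusters.
\end{proof}

The bound is attained when all means are equal, since the FDR is then $G_k(q_k)=\alpha$.

A one-way layout with $r$ observations per treatment has $\nu=k(r-1)$. It falls under (i) if $r\ge3$, and under (ii) if $r\ge4$. A randomized complete block design with $r$ blocks has $\nu=(k-1)(r-1)$, and falls under (i) if $r\ge4$ and $k\ge3$. For any other design, Theorem~\ref{bound} reduces FDR control, a statement about all vectors of means, to the sufficient condition (\ref{tail}), which consists of finitely many evaluations of the studentized range distribution.

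\section{Discussion}\label{discussion}

The Newman--Keuls procedure is commonly dismissed because it fails to control the familywise error. At the usual levels and in the usual balanced designs, it has two guarantees instead. By (\ref{within}), it controls the familywise error within each cluster, and by Corollary~\ref{main} it controls the FDR over all pairs. This is the combination of properties for which Shaffer (2007) argued.

The proof shows that the reasoning behind the sequential rejection principle extends beyond the familywise error. Monotonicity still reduces the procedure to one critical case. That case may depend on the data, provided that it is independent of the statistic that is tested in it.

Our results leave the conjecture open for small $\nu$ and for large $\alpha$. The main practical case not covered is the one-way layout with two observations per treatment, for which $\nu=k$. At $\alpha\le0.05$, case (i) covers this layout for $k\ge700$, and for all $k\ge8$ we show at the end of Appendix~\ref{app tail} that $\mathrm{FDR}\le1.15\,\alpha$. A proof for all $\nu$ cannot rest on (\ref{tail}) alone. For $\nu=1$ and $\alpha\to0$, the ratio $G_3(q_5)/\alpha$ tends to the ratio of the expected ranges of three and five normal observations, which is $0.73>3/5$. We have not considered unequal sample sizes or errors of direction.

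\appendix

\section{Proof of Lemma~\ref{paths}}\label{app paths}

Write $\phi$ and $\Phi$ for the standard normal density and distribution function. We may take the mean of the cluster to be zero. Let $D=M-m$.

We use the following construction twice. Suppose that $A$ and $B$ have a joint density and that the conditional distributions of both, given $A+B=t$, increase stochastically with $t$. Let $\eta$ be the conditional distribution function of $A$ given $A+B$, evaluated at $A$. Then $\eta$ is uniform and independent of $A+B$. Moreover, $A$ is its conditional $\eta$-quantile and $B$ is its conditional $(1-\eta)$-quantile. For fixed $\eta$, both are therefore nondecreasing functions of $A+B$.

First take $A=M$ and $B=-m$. The density of $(m,M)$ is proportional to $\phi(m)\phi(M)\{\Phi(M)-\Phi(m)\}^{n-2}$. Substituting $m=M-D$, the derivative of its logarithm in $M$, at fixed $D$, is
\[
-M-m-(n-2)\,e(m,M),
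\]
where $e(m,M)$ is the mean of a standard normal variable truncated to $(m,M)$. Since $e$ increases with $m$, this derivative increases with $D$ at fixed $M$. Hence $M$ given $D$ increases with $D$ in the likelihood ratio order, and by symmetry so does $-m$. We obtain a variable $\xi_1$, independent of $(D,S)$, such that $M$ and $-m$ are nondecreasing in $D$ for fixed $\xi_1$. If $\nu=\infty$, this completes the proof.

Otherwise, take $A=\log D$ and $B=-\log S$, which are independent. If both have log-concave densities, then both increase stochastically with their sum $\log T$ (Efron, 1965). For $\log S$, log-concavity is clear from (\ref{logS}) below. For $D$, number the members of $C$ as $1,\ldots,n$. The vector $(X_i-(X_1+X_2)/2)_{i=3}^n$ is independent of $X_1-X_2$ and has a centered Gaussian distribution $\gamma$. The density of $D$ at $d$ is thus proportional to
\[
e^{-d^2/4}\,\gamma\bigl(d\,[-\tfrac12,\tfrac12]^{n-2}\bigr),
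\]
where the second factor is 1 if $n=2$. Cordero-Erausquin, Fradelizi and Maurey (2004) proved that $t\mapsto\gamma(e^tK)$ is log-concave for every centered Gaussian measure $\gamma$ and every symmetric convex set $K$. So $\log D$ has a log-concave density. We obtain a function $\xi_2$ of $(D,S)$, independent of $T$, such that $D$ is nondecreasing and $S$ is nonincreasing in $T$ for fixed $\xi_2$. Now take $\xi=(\xi_1,\xi_2)$. \qed

\section{Proof of Theorem~\ref{range}}\label{app tail}

It suffices to prove that, for $3\le N\le k$,
\begin{equation}\label{local}
N\{G_N(q)-G_{N-1}(q)\}\ge G_N(q)\qquad\text{whenever }G_N(q)\le\alpha .
\end{equation}
Indeed, (\ref{local}) says that $G_{N-1}(q)/(N-1)\le G_N(q)/N$. It applies at $q=q_p$ for all $N\le p$, and chaining these inequalities gives (\ref{tail}).

We first treat the unstudentized range and then average over $S$. Both steps compare a density $f$ with $F(1-F)$, where $F$ is its distribution function. The use of such isoperimetric profiles, and of a variance decomposition to combine them, follows Bobkov (1996) and Bobkov and Houdr\'e (1997). The bounds that we need are proved here.

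\subsection{Two profiles}

Let $f$ be a smooth positive density on the line and put $c=f/\{F(1-F)\}$. Then $(\log c)'=(\log f)'-c(1-2F)$. At a local minimum of $c$ we therefore have
\begin{equation}\label{minimum}
(\log f)'=c(1-2F),\qquad(\log f)''\ge-2c^2F(1-F).
\end{equation}

\begin{lemma}\label{profiles}
(a) If $E_1$ and $E_2$ are independent standard exponential variables, the density of $\frac12\log(E_1E_2)$ satisfies $f\ge\frac{14}9F(1-F)$.

(b) If $8\le\nu<\infty$, the density of $\log S$ satisfies $f\ge2\sqrt\nu\,F(1-F)$.
\end{lemma}

\begin{proof}
(a) At the point $\log(z/2)$ we have $F=1-zK_1(z)$ and $f=z^2K_0(z)$, where $K_0$ and $K_1$ are the modified Bessel functions. The ratio $c$ tends to 2 as $z\to0$ and to infinity as $z\to\infty$. It is thus enough to consider a local minimum with $\delta=2-c>0$.

Put $\kappa=zK_1/K_0$. From $K_0'=-K_1$ and $(zK_1)'=-zK_0$ we get $(\log f)'=2-\kappa$ and $(\log f)''=z^2-\kappa^2$. Also, $\kappa=z^2(1-F)/f$, so $z^2=b\kappa$ with $b=cF$. Now (\ref{minimum}) gives $\kappa=\delta+2b$ and
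\[
(\delta+2b)(\delta+b)\le2cb-2b^2 .
\]
Hence $4\delta b\le\delta^2+4b^2\le(2c-3\delta)b$. This gives $2c\ge7\delta$, that is, $c\ge14/9$.

(b) At the point $\log s$,
\begin{equation}\label{logS}
f=c_\nu\exp\Bigl\{\frac\nu2(\log s^2+1-s^2)\Bigr\},\qquad c_\nu=\frac{2(\nu/2)^{\nu/2}e^{-\nu/2}}{\Gamma(\nu/2)} .
\end{equation}
By Stirling's inequality, $c_\nu\ge\sqrt{\nu/\pi}\,e^{-1/(6\nu)}\ge0.55\sqrt\nu$. The ratio $c$ tends to $\nu>2\sqrt\nu$ as $s\to0$ and to infinity as $s\to\infty$. Suppose that it has a local minimum with $c<2\sqrt\nu$, and put $\varepsilon=1-s^2$ there. By (\ref{minimum}),
\[
\nu\varepsilon=c(1-2F),\qquad\nu(1-\varepsilon)\le c^2F(1-F)=(c^2-\nu^2\varepsilon^2)/4 .
\]
Since $c^2<4\nu$, it follows that $0<\varepsilon<4/\nu$ and that
\begin{equation}\label{small f}
f=\frac c4-\frac{\nu^2\varepsilon^2}{4c}<\frac{\sqrt\nu}2\Bigl(1-\frac{\nu\varepsilon^2}4\Bigr).
\end{equation}
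On the other hand, the function
\[
\exp\Bigl[\frac\nu2\{\varepsilon+\log(1-\varepsilon)\}\Bigr]\Big/\Bigl(1-\frac{\nu\varepsilon^2}4\Bigr)
\]
decreases on $(0,4/\nu)$, because $\nu\varepsilon^2/4<\varepsilon$ there. Its value at $4/\nu$ is $e^2(1-4/\nu)^{\nu/2-1}$. The logarithm of this value is $-\sum_{j\ge2}(j-1)(4/\nu)^j/\{j(j+1)\}$, which increases with $\nu$, so the value is at least $e^2/8>0.92$. As $0.55\times0.92>1/2$, (\ref{logS}) contradicts (\ref{small f}).
\end{proof}

\subsection{The unstudentized range}

Fix $N\ge3$. Let $h_N(d)$ be the probability that the range of $N$ independent standard normal variables exceeds $d$, and put
\[
h=h_N,\qquad g=N(h_N-h_{N-1}).
\]
Write $Q=1-\Phi$, and let $\rho(x)=Q(x)/\phi(x)=\int_0^\infty e^{-xv-v^2/2}\,dv$ be Mills' ratio, which is convex on the whole line.

\begin{lemma}\label{known}
For $d>0$ and $x=d/2$,
\begin{align}
g(d)&\ge-2\rho(x)\,h'(d),\label{gA}\\
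g(d)&\ge\tfrac{14}9\,h(d)\{1-h(d)\},\label{gB}\\
h(d)&\le0.46\,N\cdot2Q(x).\label{gC}
\end{align}
\end{lemma}

\begin{proof}
The difference $h_N-h_{N-1}$ is the probability that the first $N-1$ variables have range at most $d$, while the last lies more than $d$ above their minimum or more than $d$ below their maximum. Hence
\[
g(d)=N(N-1)\int\phi(v)\phi(v+d)\{\Phi(v+d)-\Phi(v)\}^{N-2}\{\rho(v+d)+\rho(-v)\}\,dv .
\]
Without the last factor, the right-hand side is the density $-h'(d)$ of the range. Convexity of $\rho$ gives (\ref{gA}).

For the other two bounds, let $W$ be $\Phi$ of the minimum and $W'$ be $Q$ of the maximum of the $N$ variables, and let $Y=W+W'$. On the simplex, $(W,W')$ has density $N(N-1)(1-y)^{N-2}$, where $y=w+w'$. The range is $Q^{-1}(W)+Q^{-1}(W')$. Let $\Omega$ be the subset of the simplex where it exceeds $d$. Comparing the densities for $N$ and $N-1$ gives
\begin{equation}\label{chi}
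g(d)=\E\{\1_\Omega\,\chi(Y)\},\qquad\chi(y)=2-(N-2)\frac y{1-y}.
\end{equation}

The boundary of $\Omega$ consists of the points $(Q(x+t),Q(x-t))$, $t\in\mathbb R$. As $|t|$ grows, the sum of the coordinates increases from $y_0=2Q(x)$ to 1. Their product decreases from $y_0^2/4$, because $Q$ is log-concave. For a fixed sum, the range increases as the product decreases. Up to a null set, we therefore have
\begin{equation}\label{shape}
\Omega=\{ww'<b(w+w')\},
\end{equation}
where $b$ is nonincreasing and equal to $y_0^2/4$ on $(0,y_0]$.

To prove (\ref{gB}), choose $\Omega_0=\{ww'<b_0\}$ with probability $h(d)$. By (\ref{shape}), the difference $\1_\Omega-\1_{\Omega_0}$ is nonnegative for $y$ below some point and nonpositive above it. It has mean zero and $\chi$ is decreasing, so $g(d)\ge\E\{\1_{\Omega_0}\chi(Y)\}$. A change of variables shows that the last expectation is the derivative of $\P\{(W,W')\in\lambda\Omega_0\}$ at $\lambda=1$. This is the density of $L=\frac12\log(WW')$ at its $h(d)$-quantile. Writing $f_L$ and $F_L$ for the density and distribution function of $L$, and $\psi=f_L\circ F_L^{-1}$, we have shown that $g(d)\ge\psi(h(d))$.

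The density of $(\log W,\log W')$ is log-concave. So is $f_L$, by Pr\'ekopa's (1973) theorem that marginals preserve log-concavity, and hence $\psi$ is concave. Let $\Lambda$ be an independent gamma variable with shape $N+1$. Then $\Lambda W$ and $\Lambda W'$ are independent standard exponential variables, so $L+\log\Lambda$ has the distribution in Lemma~\ref{profiles}(a). Its density $f$ and distribution function $F$ satisfy, by Jensen's inequality,
\[
f(t)=\E\,\psi\{F_L(t-\log\Lambda)\}\le\psi\{F(t)\}.
\]
Thus $\psi(v)\ge\frac{14}9v(1-v)$ for all $v\in(0,1)$, which proves (\ref{gB}).

To prove (\ref{gC}), use $\Omega\subseteq\{ww'<y_0^2/4\}$ and integrate first over the lines $w+w'=y$. This gives
\[
h(d)\le Ny_0\int_0^1\ell(y/y_0)\,(N-1)(1-y)^{N-2}\,dy,
\]
where $\ell(t)=t$ for $t\le1$ and $\ell(t)=t-\sqrt{t^2-1}$ for $t>1$. The density $(N-1)(1-y)_+^{N-2}$ is convex and nonincreasing on $[0,\infty)$, so it is a mixture of triangular densities $2(a-y)_+/a^2$. After rescaling, it suffices to show that
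\[
\Delta(a)=0.23\,a^2-\int_0^a\ell(t)(a-t)\,dt\ge0\qquad\text{for all }a>0 .
\]
We have $\Delta(0)=\Delta'(0)=0$. The second derivative $\Delta''=0.46-\ell$ is first positive, then negative, then positive, and it exceeds $0.19$ on $[2,\infty)$. With $t_0=\log(2+\sqrt3)$, direct integration gives
\[
\Delta(2)=0.92-(t_0+\tfrac43-\sqrt3)>0.0017,\qquad\Delta'(2)=0.92-(2+\tfrac12t_0-\sqrt3)\in(-0.0065,0).
\]
On $[0,2]$, therefore, $\Delta$ first increases and then decreases, and is nonnegative. On $[2,\infty)$ it is at least $0.0017-0.0065^2/0.38>0$.
\end{proof}

We also need two bounds on $x/\rho(x)$. Birnbaum (1942) showed that $1/\rho(x)\le(x+\sqrt{x^2+4})/2$ for $x\ge0$. The function $x^2\phi(x)(x+\sqrt{x^2+4})/2$ has logarithmic derivative $2/x-x+(x^2+4)^{-1/2}$, whose own derivative is below $-1$. At $x=1.6$ the function is less than $0.591$ and its logarithmic derivative lies in $(0,0.05)$. The function is therefore less than $0.6$ everywhere, so that $x^2/\rho(x)^2\le0.6/Q(x)$. Birnbaum's bound also gives $x/\rho(x)\le1+x^2$, and we have $2Q(x)\le e^{-x^2/2}$. Combining these facts with (\ref{gC}), we find for $u=h(2x)$ that
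\begin{equation}\label{mills}
\frac x{\rho(x)}\le\Bigl(\frac{0.552\,N}u\Bigr)^{1/2}\qquad\text{and}\qquad\frac x{\rho(x)}\le1+2\log\frac{0.46\,N}u .
\end{equation}

\subsection{Studentization}

In case (iii), $G_N=h$, and (\ref{local}) is immediate from (\ref{gB}), because $\frac{14}9(1-h)\ge1$ for $h\le5/14$. In the other cases $\nu\ge8$, and we may assume that $\nu$ is finite. Put
\[
u=h(qS),\qquad x=qS/2,\qquad G=\E u=G_N(q),\qquad\Gamma=\E g(qS).
\]
Then (\ref{local}) says that $\Gamma\ge G$ whenever $G\le\alpha$.

Let $\omega(v)=(3v^2-v^3)/2$, so that
\[
v-\omega(v)=v(1-v)(1-v/2),\qquad\omega'(v)=3v(1-v/2).
\]
With $F(v)=\P(u>v)$, we can write
\[
G=\E\{u-\omega(u)\}+\int_0^1\omega'F(1-F)\,dv+\int_0^1\omega'F^2\,dv .
\]
We bound the three terms in turn. By (\ref{gB}), the first is at most $\frac9{14}\E\{g(qS)(1-u/2)\}$.

In the second, substitute $v=h(qe^t)$. Then $F(v)=\P(\log S<t)$, so Lemma~\ref{profiles}(b) bounds $F(1-F)$ by the density of $\log S$ at $t$, divided by $2\sqrt\nu$. By (\ref{gA}), $|dv/dt|=-d\,h'(d)\le g(d)\,(d/2)/\rho(d/2)$ at $d=qe^t$. The second term is thus at most
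\[
\E\Bigl\{g(qS)\,(1-u/2)\,\frac{3u}{2\sqrt\nu}\,\frac x{\rho(x)}\Bigr\}.
\]

Since $F$ is nonincreasing, $vF(v)\le\int_0^vF$. The third term is therefore at most $3\int_0^1vF^2\,dv\le\frac32(\int_0^1F\,dv)^2=\frac32G^2$.

Now let $\beta$ be any constant for which $3\sqrt u\,x/\{2\sqrt\nu\,\rho(x)\}\le\beta$ always holds. The three bounds together give
\begin{equation}\label{final}
G\bigl(1-\tfrac32G\bigr)\le\Gamma\,B(\beta),\qquad B(\beta)=\max_{0\le v\le1}\Bigl(1-\frac{v^2}2\Bigr)\Bigl(\frac9{14}+\beta v\Bigr).
\end{equation}
The maximum is attained at the positive root of $\beta-\frac9{14}v-\frac32\beta v^2$. This gives
\[
B(0.645)<0.85,\qquad B(0.8)<0.925,\qquad B(1.115)<1.08 .
\]
By the first bound in (\ref{mills}), we may take $\beta=\frac32(0.552\,N/\nu)^{1/2}$.

If $\nu\ge3N$, then $\beta\le0.645$, and $1-\frac32G\ge0.85$ for $G\le0.1$. So (\ref{final}) gives $\Gamma\ge G$, which proves case (ii). If $\nu\ge2N$, then $\beta\le0.8$, and $1-\frac32G\ge0.925$ for $G\le0.05$. This proves case (i) for $\nu\ge2k$.

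Finally, let $\nu\ge15(\log k)^2$. We may assume that $k\ge10$, since otherwise $\nu\ge2k$. The function $\sqrt u\,\{1+2\log(0.46\,k/u)\}$ is then increasing on $(0,1]$, and at $u=1$ it is less than $2\log k$. By the second bound in (\ref{mills}), we may take $\beta=3/\sqrt{15}<0.8$. This completes case (i) and the proof of Theorem~\ref{range}. \qed

\medskip
The same calculation gives the bound for $\nu\ge k\ge8$ and $\alpha\le0.05$ that was stated in Section~\ref{discussion}. For $N\le k/2$, (\ref{local}) holds as before. For $k/2<N\le k$, we may take $\beta=1.115$, and (\ref{final}) gives $\Gamma\ge0.85\,G$. Chaining the inequalities, (\ref{tail}) holds up to the factor
\[
\prod_{k/2<N\le k}\Bigl(1+\frac{0.15}{N-1}\Bigr)\le\Bigl(\frac{k-1/2}{k/2-1}\Bigr)^{0.15}\le2.5^{0.15}<1.15 .
\]
The proof of Corollary~\ref{main} then gives $\mathrm{FDR}\le1.15\,\alpha$.

\end{document}
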